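\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\Kb}{\overline{K}_0}
\newcommand{\Lb}{\underline{L}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dual}{{}^*\!}

\title{A short proof of the sharp asymptotics for the three-dimensional massless Vlasov-Maxwell system with small data}
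\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bigorgne's theorem on global existence and decay for the massless Vlasov-Maxwell system in $3d$ with small data. The particle density is estimated along the characteristics and, at top order, in a weighted $L^2$ space. The weight is chosen so that a single spacetime integral controls the error terms of both the Vlasov and the Maxwell equations. The solution is then the fixed point of a contraction on the whole future of the initial slice. No additional hypothesis on the data is needed, and the logarithmic losses of the original statement disappear.
\end{abstract}

\tableofcontents

\section{Introduction}

A collisionless plasma of massless particles is described by a density $f(t,x,v)$, where $(t,x,v)\in\R_+\times\R^3\times(\R^3\setminus\{0\})$, and by an electromagnetic $2$-form $F(t,x)$. Let $\omega=v/|v|$ and $v^0=|v|$, and define the electric and magnetic fields by $F_{0i}=E^i$ and $F_{ij}=-\varepsilon_{ijk}B^k$. The equations are\footnote{Repeated indices are summed, from $1$ to $3$ if Latin and from $0$ to $3$ if Greek. Indices are moved with the metric $\mathrm{diag}(-1,1,1,1)$, and $\dual F$ is the Hodge dual of $F$.}
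\begin{gather}
\partial_tf+\omega\cdot\nabla_xf+(E+\omega\times B)\cdot\nabla_vf=0,\label{VM1}\\
\nabla^\mu F_{\mu\nu}=J(f)_\nu:=\int_{\R^3}\frac{v_\nu}{|v|}f\,dv,\qquad\qquad\nabla^\mu\,\dual F_{\mu\nu}=0.\label{VM2}
\end{gather}
No sign is imposed on $f$. An initial data set is a pair $(f^0,F^0)$ satisfying the constraints $\nabla\cdot E^0=\int f^0dv$ and $\nabla\cdot B^0=0$.

Bigorgne \cite{Big} proved that small data which vanish for small velocities give rise to global solutions, and he obtained almost optimal decay rates for these solutions and their derivatives. His hypotheses involve no compact support, and $f^0$ itself is only required to be integrable in $v$. The purpose of this paper is to give a simpler proof of his theorem.

\subsection{Previous results on small data solutions}

For massive particles, the small data theory begins with Glassey and Strauss \cite{GSt}, who treated compactly supported data. Schaeffer \cite{Sc} allowed unbounded velocities, and the support restrictions were fully lifted in \cite{dim3,Wang}. Wei and Yang \cite{WY} then allowed the Maxwell field to be large, and a shorter proof of the results of \cite{dim3,Wang} was given in \cite{scat}. These works do not cover massless particles, and \cite{Wang,WY,scat} ask for much more decay in $v$ than is available here.

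The massless system was studied in dimensions at least $4$ in \cite{dim4}, where it is also shown that small velocities can prevent the existence of a local classical solution. In dimension $3$, the only previous proof of the theorem known to us is that of \cite{Big}.

\subsection{Previous works on the methods used here}

The vector field method is due to Klainerman \cite{Kl}. It was adapted to the Maxwell equations by Christodoulou and Klainerman \cite{CK}, from whom we take the conformal energy and the contraction of the field with the scaling vector field. It was adapted to transport equations by Fajman, Joudioux and Smulevici \cite{FJS}. The commutation formulas and the null structure used below are those of \cite{Big}. We prove them again, in the form we need.

Several other ingredients are borrowed. Using $t-|x|$ as a parameter along the characteristics, as in \cite{WY,scat,Big26}, is a kinetic counterpart of Alinhac's ghost weight \cite{Al}. Weighted $L^\infty$ bounds on the derivatives of $f$ are central in \cite{scat}, and weighted $L^2$ bounds in \cite{Wang}. Our use of the Cauchy-Schwarz inequality in $v$ descends from the top order argument of \cite{FJS,Big}. Sobolev inequalities on outgoing cones appear for instance in \cite{LS}. The velocity weight of Section \ref{secsetup} imitates Tao's frequency envelopes \cite{Tao}, and the iteration scheme is that of \cite{GSt}.

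\subsection{Statement of the main result}

The notation, which agrees with that of \cite{Big}, is recalled in Section \ref{secnot}.

\begin{Th}\label{theorem}
Let $N\geq5$. There are constants $\epsilon_0>0$ and $C>0$, depending only on $N$, with the following property. Let $0<\epsilon\leq\epsilon_0$, and let $(f^0,F^0)$ be an initial data set such that $f^0(\cdot,v)=0$ for $0<|v|\leq3$ and
\[
\sum_{|a|+|b|\leq N+3}\iint(1+|x|)^{|a|+2}(1+|v|)^{|b|}\big|\partial_x^a\partial_v^bf^0\big|\,dv\,dx+\sum_{|a|\leq N}\int(1+|x|)^{2|a|+2}\big|\partial_x^aF^0\big|^2dx\leq\epsilon.
\]
Then \eqref{VM1}-\eqref{VM2} has a unique classical solution\footnote{By this we mean a $C^1$ solution for which, on each compact time interval, $F$ is bounded in $L^2_x\cap L^\infty_x$ and $f$ vanishes for $|v|$ below some positive constant.} $(f,F)$ with these data, and it is global. For all $t\geq0$ and $x\in\R^3$, it satisfies the following.
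\begin{itemize}
\item Energy of the field. If $|\gamma|\leq N$, the null components of $\Lie_{Z^\gamma}F$ obey
\[
\int_{\Sigma_t}\Big(\tau_+^2\big(|\alpha|^2+|\rho|^2+|\sigma|^2\big)+\tau_-^2|\ab|^2\Big)dx\leq C\epsilon.
\]
\item Decay of the field. If $|\gamma|\leq N-2$, the null components of $\Lie_{Z^\gamma}F$ obey
\[
|\alpha|\leq\frac{C\sqrt\epsilon}{\tau_+^{5/2}},\qquad|\rho|+|\sigma|\leq\frac{C\sqrt\epsilon}{\tau_+^2\tau_-^{1/2}},\qquad|\ab|\leq\frac{C\sqrt\epsilon}{\tau_+\tau_-^{3/2}}.
\]
\item Energy of the density. If $|\beta|\leq N$ and $z\in\mathbf k_0$, then $\displaystyle\int_{\Sigma_t}\int_{\R^3}\big|z\Zh^\beta f\big|\,dv\,dx\leq C\epsilon$.
\item Small velocities. We have $f(t,x,v)=0$ whenever $|v|\leq5/2$.
\item Decay of the velocity averages. If $|\beta|\leq N-3$ and $z\in\mathbf k_0$, then $\displaystyle\int_{\R^3}\big|z^2\Zh^\beta f\big|\,dv\leq\frac{C\epsilon}{\tau_+^2\tau_-}$.
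\end{itemize}
\end{Th}

\begin{Rq}
This contains \cite[Theorem 1.1]{Big}. That theorem assumes in addition $N\geq10$, two more derivatives of $F^0$, and $\iint f^0dv\,dx=0$. Its first three conclusions are ours multiplied by positive powers of $\log(3+t)$, or of $\log(1+\tau_-)$ for the pointwise bound on $\ab$. Its last two are stated for $|v|\leq1$ and for $|\beta|\leq N-5$. Neutrality is not really removed here, since it follows from the Gauss constraint and the weighted bound on $F^0$.
\end{Rq}

\subsection{Strategy of the proof and main difficulties}

The argument of \cite{Big} propagates $L^1$ norms of $f$, whereas the Maxwell equations require $L^2_x$ norms of its velocity averages. At top order, this gap is bridged by splitting the commuted system in two and factorizing one part through an auxiliary matrix-valued transport equation. That proof also uses two Klainerman-Sobolev inequalities for velocity averages, two energies for the field, and a long geometric study of the characteristics to exclude small velocities. The following observations replace all of these steps.

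First, every interaction between a field $G$ and the particles is bounded by one quantity $\Nu[G]$. At low order it is dominated by an explicit function $\kappa$, whose integral along any curve travelled at the speed of light is bounded. Gr\"onwall's inequality then shows that $|v|$ and $w=\langle x-t\omega\rangle$ are almost conserved, and that the low order derivatives of $f$ are $O(w^{-5}m(|v|))$. Here $m$ is an integrable profile built from the data. The decay of the velocity averages reduces to an elementary integral over $\Sp^2$.

Second, we measure the top order derivatives of $f$ in $L^2(w^6m^{-1}dx\,dv)$. With the exponent $6$, the Cauchy-Schwarz inequality reduces the error terms of both equations to the same integral,
\[
\iiint\frac{\Nu[G]^2}{\kappa\,w^4}\,m\,dv\,dx\,dt,
\]
and this integral is controlled by the conformal energy and flux of $G$.

Finally, the estimates for $f$ never use the Maxwell equations. The theorem therefore follows from two linear statements and Banach's fixed point theorem, with no appeal to a local existence theorem for the coupled system. Besides standard linear theory, we quote only the Sobolev embeddings and the classical Klainerman-Sobolev inequality.

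\subsection{Structure of the paper}

Section \ref{secnot} collects the notation and the algebraic facts. Section \ref{secenergy} deals with the energy and decay of a $2$-form, and Section \ref{secnull} with the null structure. The two linear statements are formulated in Section \ref{secsetup} and proved in Sections \ref{secvlasov} and \ref{secmaxwell}. The theorem is deduced in Section \ref{secend}. Appendix \ref{appA} converts the hypotheses into bounds on the initial norms.

\section{Notations and preliminaries}\label{secnot}

\subsection{Basic notations}

We write $\langle y\rangle=\sqrt{1+|y|^2}$ and
\[
r=|x|,\qquad n=\frac xr,\qquad\tau_\pm=\langle t\pm r\rangle,\qquad L=\partial_t+\partial_r,\qquad\Lb=\partial_t-\partial_r.
\]
The pair $(e_1,e_2)$ is an orthonormal frame tangent to the spheres, and $y^\perp=y-(y\cdot n)n$ for $y\in\R^3$. We denote by $\Sigma_t$ the slice of time $t$ and by $C_u$ the cone $\{t-r=u,\ t\geq0\}$. Both are parametrized by $x$ and carry the measure $dx$, so that $\int_0^\infty\int_{\Sigma_t}dx\,dt=\int_\R\int_{C_u}dx\,du$. The constants in $\lesssim$ and $\approx$ depend only on $N$.

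\subsection{The electromagnetic field}

Let $G$ be a $2$-form, with electric and magnetic parts $E$ and $B$. Its null components are
\[
\alpha_A=G(e_A,L),\qquad\ab_A=G(e_A,\Lb),\qquad\rho=\tfrac12G(L,\Lb),\qquad\sigma=G(e_1,e_2).
\]
Thus $\alpha=-(E+n\times B)^\perp$, $|\rho|=|E\cdot n|$ and $|\sigma|=|B\cdot n|$. We set $|G|^2=|E|^2+|B|^2$ and
\[
|G|_*^2=\tau_+^2\big(|\alpha|^2+\rho^2+\sigma^2\big)+\tau_-^2|\ab|^2,\qquad\text{so that}\qquad\tau_-|G|\leq|G|_*\lesssim\tau_+|G|.
\]
The Lorentz force of $G$ and the associated Vlasov operator are
\[
\ell[G]=E+\omega\times B,\qquad\T_G=\partial_t+\omega\cdot\nabla_x+\ell[G]\cdot\nabla_v.
\]
Since $\nabla_v\cdot\ell[G]=0$, the characteristic flow of $\T_G$ preserves $dx\,dv$.

The energy-momentum tensor $T_{\mu\nu}=G_{\mu\lambda}{G_\nu}^\lambda-\frac14\eta_{\mu\nu}G_{\lambda\lambda'}G^{\lambda\lambda'}$, where $\eta$ is the Minkowski metric, is symmetric and traceless. It satisfies
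\begin{equation}\label{Tnull}
T(L,L)=|\alpha|^2,\qquad T(L,\Lb)=\rho^2+\sigma^2,\qquad T(\Lb,\Lb)=|\ab|^2.
\end{equation}
If $G$ solves the Maxwell equations with source $J$, then $\nabla^\mu T_{\mu\nu}=G_{\nu\lambda}J^\lambda$. Our multiplier is the conformal Killing field
\[
\Kb=\tfrac12\tau_+^2L+\tfrac12\tau_-^2\Lb=(1+t^2+r^2)\partial_t+2tx^i\partial_i.
\]
By \eqref{Tnull}, $T(\partial_t,\Kb)\approx|G|_*^2$.

\subsection{The vector fields and the commuted equations}

The letter $Z$ stands for one of the vector fields
\[
\partial_\mu,\qquad\Omega_{ij}=x^i\partial_j-x^j\partial_i,\qquad\Omega_{0i}=t\partial_i+x^i\partial_t,\qquad S=t\partial_t+r\partial_r,
\]
and $\Zh$ for the corresponding one among
\[
\partial_\mu,\qquad\widehat\Omega_{ij}=\Omega_{ij}+v^i\partial_{v^j}-v^j\partial_{v^i},\qquad\widehat\Omega_{0i}=\Omega_{0i}+|v|\partial_{v^i},\qquad S.
\]
Then $Z^\gamma$, $\Zh^\gamma$ and $\Lie_{Z^\gamma}$ denote products of $|\gamma|$ such vector fields or Lie derivatives. On Cartesian components, $\Lie_Z-Z$ acts as a constant matrix.

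\begin{Lem}\label{com}
\begin{enumerate}
\item If $\T_Ff=0$, then $\T_F\Zh^\beta f$ is a linear combination, with constant coefficients, of terms $\ell[\Lie_{Z^\gamma}F]\cdot\nabla_v\Zh^\zeta f$ with $|\gamma|+|\zeta|\leq|\beta|$ and $|\zeta|<|\beta|$.
\item $\Lie_{Z^\gamma}J(f)=J(g)$, where $g$ is such a combination of the $\Zh^\beta f$ with $|\beta|\leq|\gamma|$.
\item If $G$ solves the Maxwell equations with source $J(f)$, then $\Lie_{Z^\gamma}G$ solves them with a source $J(g)$ of the same form.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $P=v^\mu\partial_\mu$ and $A_G=v^\mu{G_\mu}^\nu\partial_{v^\nu}$, viewed as vector fields on the bundle of future null vectors. In the coordinates $(t,x,v)$ we have $A_G=|v|\,\ell[G]\cdot\nabla_v$ and $|v|\T_F=P+A_F$.

If $Z\neq S$, the flow of $\Zh$ is the action on this bundle of a one-parameter group of isometries. Isometries preserve $P$, the measure $dv/|v|$ and the Maxwell operator, and they commute with the map $G\mapsto A_G$. Differentiating along the flow, we get
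\[
[\Zh,P]=0,\qquad[\Zh,A_G]=A_{\Lie_ZG},\qquad\Lie_ZJ(g)=J(\Zh g),
\]
and $\Lie_ZG$ has source $\Lie_ZJ$ if $G$ has source $J$. For the scaling, the relation $[\partial_\mu,S]=\partial_\mu$ gives
\[
[S,P]=-P,\qquad[S,A_G]=A_{\Lie_SG}-2A_G,\qquad\Lie_SJ(g)=J(Sg+g),
\]
and $\Lie_SG$ has source $\Lie_SJ+2J$. In particular, $[S,P+A_F]=-(P+A_F)+A_{\Lie_SF}-A_F$. The three claims follow by induction on the order.
\end{proof}

\subsection{The weights}

Let $y=x-t\omega$. Up to signs, the set $\mathbf k_0$ of \cite{Big} consists of the functions
\[
1,\qquad\omega^i,\qquad y^i,\qquad x^i\omega^j-x^j\omega^i=y^i\omega^j-y^j\omega^i,\qquad x\cdot\omega-t=y\cdot\omega.
\]
We introduce
\[
w=\langle x-t\omega\rangle,\qquad\theta=|\omega-n|,\qquad\kappa=\frac1{\tau_+^{3/2}}+\frac{\theta^2}{\tau_-^{3/2}}.
\]
Then $|z|\leq w$ for every $z\in\mathbf k_0$. From $1-\omega\cdot n=\theta^2/2$ we get $w^2=\tau_-^2+tr\theta^2$. Together with $\tau_+^2=\tau_-^2+4tr$ and $\theta\leq2$, this gives
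\begin{equation}\label{wbounds}
\tau_-\leq w\leq\tau_+,\qquad\tau_+\theta\leq2w,\qquad\frac{w^2}{\tau_+^2\tau_-^{3/2}}\leq\kappa.
\end{equation}

\begin{Lem}\label{weights}
For all $(t,x)$,
\begin{equation}\label{sphere}
\int_{\Sp^2}\frac{d\omega}{w^3}\lesssim\frac1{\tau_+^2\tau_-}.
\end{equation}
Moreover, for any interval $I\subset\R_+$ and any $C^1$ curve $X:I\to\R^3$ with $\dot X(t)=\omega(t)\in\Sp^2$,
\begin{equation}\label{ghost}
\int_I\kappa\big(t,X(t),\omega(t)\big)\,dt\lesssim1.
\end{equation}
\end{Lem}

\begin{proof}
Taking $w$ as the variable of integration, we find that the first integral equals
\[
\frac{2\pi}{tr}\int_{\tau_-}^{\tau_+}\frac{dw}{w^2}=\frac{8\pi}{\tau_+\tau_-(\tau_++\tau_-)}.
\]
The zeros of $X$ are isolated, and elsewhere $u(t)=t-|X(t)|$ satisfies $\dot u=1-\omega\cdot n=\theta^2/2$. Hence the second integral is at most $\int_0^\infty\langle t\rangle^{-3/2}dt+2\int_\R\langle u\rangle^{-3/2}du$.
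\end{proof}

\section{Energy and pointwise decay estimates}\label{secenergy}

\subsection{The energy estimate}

\begin{Def}
For a $2$-form $G$ on $\R_+\times\R^3$, let
\[
\En[G]=\sup_{t\geq0}\int_{\Sigma_t}|G|_*^2\,dx+\sup_{u\in\R}\int_{C_u}\tau_+^2|\alpha|^2\,dx,\qquad\En_k[G]=\sum_{|\gamma|\leq k}\En[\Lie_{Z^\gamma}G].
\]
\end{Def}

\begin{Rq}[Regularity]\label{reg}
Derivatives are weak derivatives and these suprema are essential suprema. If $\En_N[F]<\infty$, the derivatives of $F$ of order at most $N$ are locally in $L^\infty_tL^2_x$, so $F$ is of class $C^{N-2}$. By the Sobolev embeddings, $f^0\in H^N_{\mathrm{loc}}\cap C^{N-3}$.

We shall only solve linear equations: a transport equation with such coefficients and data, and the Maxwell equations with a source whose derivatives of order at most $N$ are locally in $L^\infty_tL^2_x$. By the standard linear theory, the derivatives of order at most $N$ of their solutions are continuous in $t$ with values in $L^2_{\mathrm{loc}}$. At this regularity, Duhamel's formula holds along almost every characteristic, and the energy identities follow by mollification. By continuity, the integral bounds below then hold for every $t$, and the pointwise bounds hold everywhere.
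\end{Rq}

The following vector appears in both equations:
\[
\xi=\nabla_v\big(|v|w^2\big)=(1+t^2+r^2)\,\omega-2tx.
\]

\begin{Pro}\label{energy}
Let $G$ solve the Maxwell equations with source $J(g)$. For $R>0$, let $G_R$ be equal to $G$ on $\{t+r\leq R\}$ and to $0$ elsewhere. Then
\[
\En[G_R]\lesssim\int_{\Sigma_0}|G|_*^2\,dx+\int_0^\infty\!\!\iint\big|\ell[G_R]\cdot\xi\big|\,|g|\,dv\,dx\,dt.
\]
\end{Pro}

\begin{proof}
Let $p=\partial_t+\omega^i\partial_i$. Then $G(p,\partial_i)=\ell[G]^i$ and, since $G(p,p)=0$, $G(p,\partial_t)=-\ell[G]\cdot\omega$. Hence $G(\Kb,p)=\ell[G]\cdot\xi$. As $T$ is traceless and $\Kb$ is conformal Killing,
\[
\nabla^\mu\big(T_{\mu\nu}\Kb^\nu\big)=G\big(\Kb,J(g)\big)=\int\ell[G]\cdot\xi\;g\,dv.
\]
Integrate this identity over the intersection of $\{t\geq0,\ t+r\leq R\}$ with $\{t\leq t_1\}$, and then over its intersection with $\{t-r\leq u\}$. By \eqref{Tnull}, the flux density $T(\Lb,\Kb)$ through $\{t+r=R\}$ is nonnegative, and the one through $C_u$ is $T(L,\Kb)\geq\frac12\tau_+^2|\alpha|^2$.
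\end{proof}

\subsection{Decay estimates}

We use the Klainerman-Sobolev inequality (\cite{Kl}, \cite[Proposition 6.5.1]{Ho}): for $t\geq0$ and any function $\phi$ for which the right hand side is finite,
\begin{equation}\label{KS}
\tau_+\tau_-^{1/2}|\phi(t,x)|\lesssim\sum_{|\gamma|\leq2}\|Z^\gamma\phi\|_{L^2(\Sigma_t)}.
\end{equation}
The next result holds for any $2$-form, whether or not it solves an equation.

\begin{Pro}\label{decay}
We have $|G|_*\lesssim\tau_+^{-1}\tau_-^{-1/2}\sqrt{\En_2[G]}$ and $|\alpha|\lesssim\tau_+^{-5/2}\sqrt{\En_2[G]}$.
\end{Pro}

\begin{proof}
Let $\Phi[G]$ be the list of the Cartesian components of $G$, $G(S,\cdot)$ and $\dual G(S,\cdot)$. Up to signs, these are $E$, $B$, $x\cdot E$, $tE+x\times B$, $x\cdot B$ and $tB-x\times E$. Therefore
\[
|\Phi[G]|^2=(1+t^2+r^2)|G|^2-4t\,x\cdot(E\times B)=2T(\partial_t,\Kb)\approx|G|_*^2.
\]
On $2$-forms, $\Lie_Z$ commutes with the Hodge dual, and $[Z,S]$ is either $0$ or a translation. It follows that $Z\Phi[G]=\Phi[\Lie_ZG]+M_Z\Phi[G]$ for a constant matrix $M_Z$. The first estimate is then \eqref{KS} applied to $\Phi[G]$.

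The first estimate implies the second wherever $\tau_+\lesssim\tau_-$. So we may consider a point $(t_0,x_0)$ with $r_0=|x_0|\geq1$ and $|t_0-r_0|\leq r_0/2$. Let $\mathcal C$ be the part of the cone $C_{t_0-r_0}$ where $r_0\leq r\leq2r_0$. On $\mathcal C$ we have $\frac12\leq t/r\leq\frac32$ and $\tau_+\approx r_0$. Set $\psi_{jk}[G]=G(\Omega_{jk},L)$, so that $\sum_{j<k}\psi_{jk}[G]^2=r^2|\alpha|^2$ and
\[
Z\psi_{jk}[G]=\psi_{jk}[\Lie_ZG]+G\big([Z,\Omega_{jk}],L\big)+G\big(\Omega_{jk},[Z,L]\big).
\]
Rotations commute with $L$, and their brackets are rotations. Moreover, $(t+r)L=S+n^i\Omega_{0i}$ and
\[
[S,\Omega_{jk}]=0,\qquad n^i[\Omega_{0i},\Omega_{jk}]=\tfrac tr\,\Omega_{jk},\qquad[S,L]=n^i[\Omega_{0i},L]=-L.
\]
Thus
\[
(t+r)L\psi_{jk}[G]=\psi_{jk}[\Lie_SG]+n^i\psi_{jk}[\Lie_{\Omega_{0i}}G]+\big(\tfrac tr-2\big)\psi_{jk}[G].
\]
Let $\mathcal A_q$ be the set of sums of terms $c(t/r,n)\,\psi_{jk}[\Lie_{Z^\gamma}G]$ with $c$ smooth and $|\gamma|\leq q$. Since $rL(t/r)=1-t/r$ and $Ln=0$, both $rL$ and the rotations map $\mathcal A_q$ into $\mathcal A_{q+1}$. Hence so does
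\[
r(\partial_i+n^i\partial_t)=n^i\,rL+n^j\Omega_{ji},
\]
which is $r\,\partial/\partial x^i$ in the parametrization of $\mathcal C$ by $x$. The embedding $H^2\subset L^\infty$ on the annulus $\{1\leq|x|\leq2\}$, rescaled by $r_0$, now yields
\[
r_0^3\,\big|\psi_{jk}[G](t_0,x_0)\big|^2\lesssim\sum_{|\gamma|\leq2}\int_{\mathcal C}r^2\big|\alpha(\Lie_{Z^\gamma}G)\big|^2dx\leq\En_2[G].
\]
This says that $r_0^5|\alpha(t_0,x_0)|^2\lesssim\En_2[G]$.
\end{proof}

\section{The null structure of the non-linearity}\label{secnull}

For a $2$-form $G$ with Lorentz force $\ell=\ell[G]$, we define
\[
\Nu[G]=w\,|\ell\cdot n|+\tau_+|\ell^\perp|.
\]
This is a function of $(t,x,\omega)$, and $|\ell|\leq\Nu[G]$.

\begin{Lem}\label{null}
For any function $g(t,x,v)$,
\begin{gather}
|v|\,|\ell\cdot\nabla_vg|\lesssim\Nu[G]\sum_{\Zh}|\Zh g|,\qquad\qquad|\ell\cdot\xi|\lesssim w\,\Nu[G],\label{null1}\\
\Nu[G]\lesssim\tau_+|\alpha|+\frac{w^2}{\tau_+\tau_-}|G|_*.\label{null2}
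\end{gather}
\end{Lem}

\begin{proof}
The first bound in \eqref{null1} follows from $\tau_-\leq w$ and the identities
\[
|v|\partial_{v^i}=\widehat\Omega_{0i}-t\partial_i-x^i\partial_t,\qquad|v|\,n\cdot\nabla_v=n^i\widehat\Omega_{0i}-S+(t-r)\Lb.
\]
For the second, write $\omega-n=\omega^\perp-\frac12\theta^2n$, where $|\omega^\perp|\leq\theta$. By \eqref{wbounds},
\[
|\xi\cdot n|=\big|\tau_-^2-\tfrac12(1+t^2+r^2)\theta^2\big|\leq3w^2,\qquad|\xi^\perp|\leq\tau_+^2\theta\leq2\tau_+w.
\]
Next, $\ell=E+n\times B+(\omega-n)\times B$ and $(\omega^\perp\times B)^\perp=(B\cdot n)\,\omega^\perp\times n$. Therefore
\[
|\ell\cdot n|\leq|\rho|+\theta|G|,\qquad|\ell^\perp|\leq|\alpha|+\theta|\sigma|+\theta^2|G|.
\]
Using $\tau_+\theta\leq2w$, we obtain
\[
\Nu[G]\lesssim\tau_+|\alpha|+w\big(|\rho|+|\sigma|+\theta|G|\big)\lesssim\tau_+|\alpha|+w\,\frac{\tau_-+\tau_+\theta}{\tau_+\tau_-}\,|G|_*,
\]
and \eqref{null2} follows since $\tau_-+\tau_+\theta\leq3w$.
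\end{proof}

The two estimates below drive the rest of the proof. The second involves no derivative of $G$, so it can be used at top order.

\begin{Cor}\label{key}
For any $2$-form $G$,
\begin{gather}
\Nu[G]\lesssim\kappa\,\sqrt{\En_2[G]},\label{key1}\\
\int_0^\infty\!\!\int_{\R^3}\int_{\Sp^2}\frac{\Nu[G]^2}{\kappa\,w^4}\,d\omega\,dx\,dt\lesssim\En[G].\label{key2}
\end{gather}
\end{Cor}

\begin{proof}
Recall that $\kappa$ dominates both $\tau_+^{-3/2}$ and $w^2\tau_+^{-2}\tau_-^{-3/2}$. With \eqref{null2} and Proposition \ref{decay}, this gives \eqref{key1}. With \eqref{null2} alone, it gives
\[
\frac{\Nu[G]^2}{\kappa\,w^4}\lesssim\frac{\tau_+^{3/2}}{w^4}\,\tau_+^2|\alpha|^2+\frac1{w^2}\,|G|_*^2.
\]
By \eqref{sphere} and $w\geq\tau_-$ we have $\int w^{-4}d\omega\lesssim\tau_+^{-2}\tau_-^{-2}$. By \eqref{sphere} and H\"older's inequality, $\int w^{-2}d\omega\lesssim\tau_+^{-4/3}$. So the left hand side of \eqref{key2} is bounded by a multiple of
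\[
\int_\R\frac1{\langle u\rangle^2}\int_{C_u}\tau_+^2|\alpha|^2\,dx\,du+\int_0^\infty\frac1{\langle t\rangle^{4/3}}\int_{\Sigma_t}|G|_*^2\,dx\,dt\lesssim\En[G].\qedhere
\]
\end{proof}

\section{Reduction to two linear problems}\label{secsetup}

From now on, $(f^0,F^0)$ is as in Theorem \ref{theorem} and $\epsilon\leq1$. Let
\[
D_k(x,v)=\sum_{|a|+|b|\leq k}\jx^{|a|}|v|^{|b|}\big|\partial_x^a\partial_v^bf^0\big|,\qquad\text{so that}\qquad\iint\jx^2D_{N+3}\,dv\,dx\lesssim\epsilon.
\]
No fixed power of $|v|$ is both integrable and large enough to dominate all such data. We therefore use a profile adapted to $f^0$. For $\lambda>0$, let
\[
m(\lambda)=\frac\epsilon{(1+\lambda)^4}+\frac1{\lambda^3}\iint\min\Big(\frac\lambda{|v|},\frac{|v|}\lambda\Big)\jx^2D_{N+3}\,dv\,dx.
\]
The integral of the minimum against $d\lambda/\lambda$ equals $2$. Hence
\begin{equation}\label{env}
\int_0^\infty m(\lambda)\lambda^2d\lambda\lesssim\epsilon,\qquad\text{and}\qquad m(\lambda)\approx m(\lambda')\quad\text{if}\quad\tfrac12\leq\lambda/\lambda'\leq2.
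\end{equation}
We write $m$ for $m(|v|)$. In polar coordinates for $v$, estimate \eqref{key2} becomes
\begin{equation}\label{key3}
\int_0^\infty\!\!\iint\frac{\Nu[G]^2}{\kappa\,w^4}\,m\,dv\,dx\,dt\lesssim\epsilon\,\En[G].
\end{equation}
Finally, given a function $f$, we set $U_k=\sum_{|\beta|\leq k}|\Zh^\beta f|$.

\begin{Pro}\label{ProV}
There is $\delta\in(0,1]$, depending only on $N$, such that the following holds for every $2$-form $F$ with $\En_N[F]\leq\delta^2$. The equation $\T_Ff=0$ has a global solution with data $f^0$ which vanishes for $|v|\leq5/2$ and satisfies
\begin{gather}
U_{N-3}\lesssim w^{-5}m,\label{low}\\
\sup_{t\geq0}\iint\frac{w^6U_N^2}m\,dv\,dx+\int_0^\infty\!\!\iint\kappa\,\frac{w^6U_N^2}m\,dv\,dx\,dt\lesssim\epsilon.\label{top}
\end{gather}
\end{Pro}

\begin{Pro}\label{ProM}
Let $F$ and $f$ be as in Proposition \ref{ProV}. The Maxwell equations with source $J(f)$ and data $F^0$ have a global solution $\Gamma(F)$, and $\En_N[\Gamma(F)]\lesssim\epsilon$.
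\end{Pro}

A fixed point of $\Gamma$ provides a solution to the Vlasov-Maxwell system.

\section{The bounds on the particle density}\label{secvlasov}

We prove Proposition \ref{ProV}. By \eqref{key1},
\begin{equation}\label{small}
\Nu[\Lie_{Z^\gamma}F]\lesssim\delta\kappa\qquad\text{for }|\gamma|\leq N-2.
\end{equation}

\subsection{The characteristics}

\begin{Lem}\label{char}
Let $\delta$ be small enough, and let $(X,V)$ be a characteristic of $\T_F$ with $|V(t_0)|\geq2$ for some $t_0\geq0$. Then it is defined on $\R_+$ and $\big||V(t)|-|V(t_0)|\big|\leq\frac12$ for all $t\geq0$. Along it, $w$ and $m$ remain comparable to their initial values.
\end{Lem}

\begin{proof}
As long as $|V|\geq1$, we have $\big|\frac d{dt}|V|\big|\leq|\ell[F]|\lesssim\delta\kappa$. By \eqref{ghost}, $|V|$ varies by $O(\delta)$. This proves the first assertion and, by \eqref{env}, the claim on $m$. Next, $|v|w^2$ is annihilated by $\partial_t+\omega\cdot\nabla_x$, so \eqref{null1} and \eqref{small} give
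\[
\big|\T_F\log(|v|w^2)\big|=\frac{|\ell[F]\cdot\xi|}{|v|w^2}\lesssim\delta\kappa\qquad\text{for }|v|\geq1.
\]
By \eqref{ghost} again, $|v|w^2$ varies by a bounded factor, and hence so does $w$.
\end{proof}

We define $f$ on $\{|v|\geq2\}$ by transporting $f^0$ along these characteristics. It vanishes for $2\leq|v|\leq5/2$, and we extend it by $0$. Lemma \ref{init} in the appendix gives
\begin{equation}\label{initf}
U_{N-3}\big|_{t=0}\lesssim\jx^{-5}m,\qquad\int_{\Sigma_0}\int\frac{\jx^6U_N^2}m\,dv\,dx\lesssim\epsilon.
\end{equation}
By Lemma \ref{com} and \eqref{null1}, and since $|v|\geq1$ on the support of $f$,
\begin{equation}\label{comest}
\big|\T_F\Zh^\beta f\big|\lesssim\sum_{\substack{|\gamma|+j\leq|\beta|\\ j<|\beta|}}\Nu[\Lie_{Z^\gamma}F]\,U_{j+1}.
\end{equation}

\subsection{The lower order derivatives}

If $|\beta|\leq N-3$, the right hand side of \eqref{comest} is $O(\kappa U_{N-3})$ by \eqref{small}. Gr\"onwall's inequality and \eqref{ghost} show that, along each characteristic, $U_{N-3}$ is bounded by a multiple of its initial value. Since $w=\jx$ at $t=0$, estimate \eqref{low} follows from \eqref{initf} and Lemma \ref{char}.

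\subsection{The top order derivatives}

Let $|\beta|\leq N$ and $\Nu_N=\sum_{|\gamma|\leq N}\Nu[\Lie_{Z^\gamma}F]$. In \eqref{comest}, either $|\gamma|\leq N-2$ and \eqref{small} applies, or $j+1\leq2\leq N-3$ and \eqref{low} applies. Thus
\[
\big|\T_F\Zh^\beta f\big|\lesssim\kappa\,U_N+\Nu_N\,w^{-5}m.
\]
Fix a characteristic issued from $\{|v|\geq3\}$; on the others, $U_N$ vanishes. Along it, Gr\"onwall's inequality and \eqref{ghost} give
\[
\sup_{t\geq0}U_N(t)\lesssim U_N(0)+\int_0^\infty\Nu_N\,w^{-5}m\,dt.
\]
We multiply by $w^3m^{-1/2}$, which is comparable to a constant along the curve by Lemma \ref{char}, and we set $h=w^3m^{-1/2}U_N$. The Cauchy-Schwarz inequality and \eqref{ghost} yield
\[
\sup_{t\geq0}h(t)^2+\int_0^\infty\kappa h^2dt\lesssim\sup_{t\geq0}h(t)^2\lesssim h(0)^2+\Big(\int_0^\infty\frac{\Nu_N\sqrt m}{w^2}\,dt\Big)^2\lesssim h(0)^2+\int_0^\infty\frac{\Nu_N^2}{\kappa\,w^4}\,m\,dt.
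\]
Now integrate over the initial point of the characteristic. The flow preserves $dx\,dv$, so the left hand side controls that of \eqref{top}. By \eqref{initf} and \eqref{key3}, the right hand side contributes $O(\epsilon+\epsilon\,\En_N[F])=O(\epsilon)$. This proves Proposition \ref{ProV}.

\section{The energy bound on the electromagnetic field}\label{secmaxwell}

We prove Proposition \ref{ProM}. By the Cauchy-Schwarz inequality in $v$, \eqref{env} and \eqref{top},
\begin{equation}\label{avg}
\sup_{t\geq0}\Big\|\int w^3U_N\,dv\Big\|_{L^2(\Sigma_t)}\lesssim\epsilon.
\end{equation}
In particular, $J(f)$ has the regularity required in Remark \ref{reg}. Integrating $\T_Ff=0$ in $v$ gives $\nabla^\mu J(f)_\mu=0$. The constraints therefore propagate, and $\Gamma(F)$ is well defined.

Let $|\gamma|\leq N$ and $G=\Lie_{Z^\gamma}\Gamma(F)$. By Lemma \ref{com}, $G$ has source $J(g)$ with $|g|\lesssim U_N$. By Lemma \ref{initM}, $\int_{\Sigma_0}|G|_*^2dx\lesssim\epsilon$. Proposition \ref{energy} shows that $\En[G_R]$ is finite for each $R$. Combined with \eqref{null1}, \eqref{key3} and \eqref{top}, it gives
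\begin{align*}
\En[G_R]&\lesssim\epsilon+\iiint w\,\Nu[G_R]\,U_N\,dv\,dx\,dt\\
&\leq\epsilon+\Big(\iiint\frac{\Nu[G_R]^2}{\kappa\,w^4}\,m\,dv\,dx\,dt\Big)^{\frac12}\Big(\iiint\kappa\,\frac{w^6U_N^2}m\,dv\,dx\,dt\Big)^{\frac12}\lesssim\epsilon+\epsilon\sqrt{\En[G_R]}.
\end{align*}
Hence $\En[G_R]\lesssim\epsilon$, and we conclude by letting $R\to\infty$.

\section{End of the proof of Theorem \ref{theorem}}\label{secend}

\subsection{Existence and uniqueness}

We equip $\mathcal B=\{F:\En_N[F]\leq\delta^2\}$ with the distance
\[
d(F,F')=\sup_{t\geq0}e^{-(1+t)^2}\|F-F'\|_{L^2(\Sigma_t)}.
\]
Along a Cauchy sequence in $\mathcal B$, the derivatives of order at most $N$ converge weakly in $L^2_{\mathrm{loc}}$, and $\En_N$ is lower semicontinuous for this convergence. So $(\mathcal B,d)$ is complete. By Proposition \ref{ProM}, $\Gamma$ maps $\mathcal B$ into itself if $\epsilon_0$ is small.

Let $F,F'\in\mathcal B$, with associated densities $f,f'$. Then
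\[
\T_{F'}(f'-f)=-\ell[F'-F]\cdot\nabla_vf,\qquad|\nabla_vf|\lesssim\tau_+U_1\lesssim(1+t)\,m,
\]
where we used \eqref{low} and $\tau_+\lesssim(1+t)w$. The flow of $\T_{F'}$ preserves $dx\,dv$, and $m$ varies by a bounded factor along it. Duhamel's formula and \eqref{env} therefore give
\[
\|J(f'-f)\|_{L^2(\Sigma_t)}\lesssim\sqrt\epsilon\,\Big\|\frac{f'-f}{\sqrt m}(t)\Big\|_{L^2_{x,v}}\lesssim\epsilon\int_0^t(1+s)\|F'-F\|_{L^2(\Sigma_s)}\,ds.
\]
By the usual $L^2$ energy inequality for the Maxwell equations,
\begin{equation}\label{diff}
\|\Gamma(F')-\Gamma(F)\|_{L^2(\Sigma_t)}\lesssim\epsilon\int_0^t\!\int_0^{t'}(1+s)\|F'-F\|_{L^2(\Sigma_s)}\,ds\,dt'.
\end{equation}
It follows that $d(\Gamma(F'),\Gamma(F))\lesssim\epsilon\,d(F',F)$. For $\epsilon_0$ small, $\Gamma$ is a contraction. Its fixed point $F$ and the associated density $f$ form a global classical solution with data $(f^0,F^0)$.

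Let $(f',F')$ be any classical solution which agrees with $(f,F)$ at some time. The computation above differentiates only $f$. It uses only that the flow of $\T_{F'}$ preserves volume and changes $m$ by a bounded factor. This remains true on a short time interval, for the characteristics meeting the support of $f$ or $f'$, because $F'$ is bounded and both supports avoid a neighborhood of $v=0$. On that interval we obtain \eqref{diff} with $F'-F$ on the left, so $F'=F$ by Gr\"onwall's inequality, and then $f'=f$. Uniqueness follows by continuation.

\subsection{The estimates}

Since $F=\Gamma(F)$, we have $\En_N[F]\lesssim\epsilon$, which gives the first estimate of the theorem. The second is Proposition \ref{decay} applied to $\Lie_{Z^\gamma}F$. The vanishing for $|v|\leq5/2$ is part of Proposition \ref{ProV}. Finally, let $z\in\mathbf k_0$ and recall that $|z|\leq w$. Since $\int\langle x-t\omega\rangle^{-4}dx$ is a finite constant, \eqref{top} and \eqref{env} give
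\[
\iint|z|\,U_N\,dv\,dx\leq\Big(\iint\frac{w^6U_N^2}m\,dv\,dx\Big)^{\frac12}\Big(\iint\frac m{w^4}\,dv\,dx\Big)^{\frac12}\lesssim\epsilon.
\]
By \eqref{low}, \eqref{env} and \eqref{sphere},
\[
\int z^2\,U_{N-3}\,dv\lesssim\int_0^\infty m(\lambda)\lambda^2d\lambda\int_{\Sp^2}\frac{d\omega}{w^3}\lesssim\frac\epsilon{\tau_+^2\tau_-}.
\]
This completes the proof of Theorem \ref{theorem}.

\appendix

\section{Bounding the initial norms}\label{appA}

\begin{Lem}\label{data}
We have $D_{N-3}\lesssim\jx^{-5}m$ and $\iint\jx^6D_N^2\,m^{-1}dv\,dx\lesssim\epsilon$.
\end{Lem}

\begin{proof}
For $R,\Lambda\in\{1,2,4,\dots\}$, let $Q=\{R\leq|x|<2R\}\times\{\Lambda\leq|v|<2\Lambda\}$, with the first factor replaced by $\{|x|<2\}$ if $R=1$. These sets are disjoint and cover the support of $f^0$. Let $c_Q=\iint_Q\jx^2D_{N+3}\,dv\,dx$. Then $\sum_Qc_Q\lesssim\epsilon$ and, by the definition of $m$, $c_Q\lesssim\Lambda^3m(\Lambda)$.

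The function $f^0(R\,\cdot,\Lambda\,\cdot)$ is considered on one of two fixed Lipschitz domains of $\R^6$. Its $W^{N+3,1}$ norm there is $O(R^{-5}\Lambda^{-3}c_Q)$. On such domains, $W^{6,1}\subset L^\infty$ and $W^{3,1}\subset L^2$ \cite[Theorem 4.12]{AF}. Scaling back, we find
\[
\sup_QD_{N-3}\lesssim\frac{c_Q}{R^5\Lambda^3}\lesssim\frac{m(\Lambda)}{R^5},\qquad\iint_QD_N^2\,dv\,dx\lesssim\frac{c_Q^2}{R^7\Lambda^3}\lesssim\frac{m(\Lambda)}{R^7}\,c_Q.
\]
On $Q$ we have $\jx\approx R$ and $m\approx m(\Lambda)$. The first claim follows, and so does the second after summing over $Q$.
\end{proof}

It remains to account for time derivatives. On $\Sigma_0$ we have $\tau_\pm=\jx$, so $|G|_*\approx\jx|G|$. For any tensor field $H$, we also have the classical equivalence
\begin{equation}\label{equiv}
\sum_{|\gamma|\leq k}|\Lie_{Z^\gamma}H|\approx\sum_{|a|\leq k}\jx^{|a|}\big|\partial_{t,x}^aH\big|\qquad\text{on }\Sigma_0.
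\end{equation}
The bound $\lesssim$ is immediate. The converse follows by induction from
\[
(r^2-t^2)\partial_t=x^i\Omega_{0i}-tS,\qquad(r^2-t^2)\partial_i=x^iS-t\Omega_{0i}+x^j\Omega_{ji}
\]
and the fact that each $[\partial_\mu,Z]$ is a combination of translations.

\begin{Lem}\label{init}
If $\En_N[F]\leq1$, $\T_Ff=0$ and $f|_{t=0}=f^0$, then \eqref{initf} holds.
\end{Lem}

\begin{proof}
All quantities are evaluated at $t=0$. Let $\Theta_i=\jx^{1+i}\sum_{|a|=i}|\partial_{t,x}^aF|$. By \eqref{equiv} and Proposition \ref{decay}, $\Theta_i\lesssim1$ for $i\leq N-2$, and $\|\Theta_{N-1}\|_{L^2}\lesssim1$. Let $W_{k,j}$ be the sum of the quantities $\jx^{|a|}|v|^{|b|}|\partial_{t,x}^a\partial_v^bf|$ with $|a|+|b|\leq k$ and at most $j$ time derivatives. Then $W_{k,0}=D_k$, and expanding the vector fields gives $U_k\lesssim W_{k,k}$.

To remove one time derivative, we differentiate $\partial_tf=-\omega\cdot\nabla_xf-\ell[F]\cdot\nabla_vf$. Since $|\partial_v^b\omega|\lesssim|v|^{-|b|}$ and $|v|\geq1$ on the support of $f$, Leibniz's rule gives
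\[
W_{k,j}\lesssim W_{k,j-1}+\sum_{i=0}^{k-1}\Theta_i\,W_{k-i,j-1}\qquad\text{for }j\geq1,\ k\leq N.
\]
By induction on $j$, we get $W_{k,j}\lesssim D_k$ for $k\leq N-1$, and then $W_{N,j}\lesssim D_N+\Theta_{N-1}D_1$. Lemma \ref{data} now gives \eqref{initf}, because
\[
\iint\frac{\jx^6\Theta_{N-1}^2D_1^2}m\,dv\,dx\lesssim\iint\Theta_{N-1}^2\,m\,dv\,dx\lesssim\epsilon.\qedhere
\]
\end{proof}

\begin{Lem}\label{initM}
In the setting of Proposition \ref{ProM}, $\int_{\Sigma_0}|\Lie_{Z^\gamma}\Gamma(F)|_*^2\,dx\lesssim\epsilon$ for $|\gamma|\leq N$.
\end{Lem}

\begin{proof}
The equations $\partial_tE=\nabla\times B-\int\omega f\,dv$ and $\partial_tB=-\nabla\times E$ express a derivative of $\Gamma(F)$ of order $k$ through spatial derivatives of $\Gamma(F)$ of order $k$ and derivatives of $J(f)$ of order $k-1$. Using \eqref{equiv} for $\Gamma(F)$ and for $J(f)$, and then Lemma \ref{com}, we obtain on $\Sigma_0$
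\[
|\Lie_{Z^\gamma}\Gamma(F)|_*\lesssim\sum_{|a|\leq N}\jx^{1+|a|}\big|\partial_x^aF^0\big|+\jx^2\int U_{N-1}\,dv.
\]
The $L^2$ norm of the first term is $O(\sqrt\epsilon)$ by hypothesis. That of the second is $O(\epsilon)$ by \eqref{avg}.
\end{proof}

\end{document}
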